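\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
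\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathbf{G}}

\title{{\bfseries Higher extensions between finite-dimensional modules\\
over a generalized current Lie algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study extensions of every degree between finite-dimensional simple modules
over a generalized current Lie algebra $A\otimes\g$. If $A$ is smooth, of any
dimension, the graded extension group is the tensor product of one local factor
for each point and one global factor which does not depend on the modules. For
arbitrary $A$ this product is the second page of a spectral sequence converging
to the extension group. A singular example shows that the spectral sequence need
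not degenerate.
\end{abstract}

\section{Introduction}

Let $\g\neq0$ be a finite-dimensional complex semisimple Lie algebra, let $A$ be
a nonzero finitely generated commutative $\CC$-algebra, and put $L=A\otimes\g$.
Kodera \cite{Ko} determined the first extension groups between
finite-dimensional simple $L$-modules, and Neher and Savage \cite{NS} treated
the same question for equivariant map algebras. From degree two on, one has to
distinguish the Yoneda groups $\Ext^n_\F$ in the category $\F$ of
finite-dimensional modules from the groups $\Ext^n_L$ in the category of all
modules. The following problem was posed by Boe, Drupieski, Macedo and Nakano
\cite{BDMN}.

\begin{prob}
Describe $\Ext^n_L(V,V')$ for all $n$ and all finite-dimensional simple
$L$-modules $V,V'$.
\end{prob}

In \cite{BDMN} the case $n=2$ is reduced to the second cohomology of certain
ideals of $L$, and it is solved for $\CC[t]\otimes\mathfrak{sl}_2$ and modules
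supported at two points. The earlier results in all degrees that we know of
concern smooth curves. Fialowski and Malikov \cite{FM} treat modules over loop
algebras. For a smooth affine curve, a factorization into local and global parts
comes from the Borel--Weil--Bott theory of Teleman \cite{Te}; see \cite{Kh} for
a recent use of factorization on the affine line. These works rely on affine Lie
algebras and on bundles over curves. Our method is different and works in every
dimension.

The finite-dimensional simple modules $\V(\pi)$ are indexed by the finitely
supported functions $\pi$ from $\Specm A$ to the set $P^+$ of dominant weights.
For $\m\in\Specm A$ and two such functions $\pi,\pi'$, define a graded
$\g$-module $H_\m^\bullet$ and the \emph{local factor} $E_\m^\bullet$ by
\[
H_\m^\bullet=\varinjlim_k H^\bullet\bigl((\m/\m^k)\otimes\g\bigr),\qquad
E_\m^\bullet=\Hom_\g\bigl(V(\pi(\m)),H_\m^\bullet\otimes V(\pi'(\m))\bigr).
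\]
Trivial coefficients are omitted from the notation. For a finite set
$S\subset\Specm A$ and $k\geq1$, put $A_{S,k}=\bigcap_{\m\in S}(\CC+\m^k)$. The
\emph{global factor} is the limit under restriction maps
\[
Z^\bullet=\varinjlim_{S,k}H^\bullet(A_{S,k}\otimes\g).
\]
Let $\iota\colon\Ext^\bullet_\F\to\Ext^\bullet_L$ be the natural map.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item There is an isomorphism of graded spaces
\[
\Ext^\bullet_\F(\V(\pi),\V(\pi'))\simeq\bigotimes_{\m\in\Specm A}E_\m^\bullet,
\]
where the tensor product is restricted with respect to the vectors
$1\in E^0_\m$ at the points with $\pi(\m)=\pi'(\m)=0$.

\item For any $V,V'\in\F$ there is a spectral sequence
\[
E_2^{p,q}=\Ext^p_\F(V,V')\otimes Z^q\ \Longrightarrow\ \Ext^{p+q}_L(V,V')
\]
with edge map $\iota$. We have $Z^0=\CC$ and $Z^1=0$.

\item Suppose that $A$ is smooth. Then $H^\bullet(L)\to Z^\bullet$ is
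surjective. For any graded linear section $\sigma$ of it and any $V,V'\in\F$,
the map
\[
\Ext^\bullet_\F(V,V')\otimes Z^\bullet\to\Ext^\bullet_L(V,V'),\qquad
x\otimes z\mapsto\iota(x)\cup\sigma(z),
\]
is bijective. In particular $\iota$ is injective, and
\[
\Ext^\bullet_L(\V(\pi),\V(\pi'))\simeq
Z^\bullet\otimes\bigotimes_{\m\in\Specm A}E_\m^\bullet.
\]

\item There is a nonreduced algebra $A$ of dimension one such that, for every
$\g$, the map $\iota$ is not injective on $\Ext^3_\F(\CC,\CC)$. Thus {\rm(iii)}
does not hold for all $A$.
\end{enumerate}
\end{thm}

Part (i) is a short consequence of standard facts on algebraic groups. The main
assertions are (ii) and (iii); the latter covers polynomial and Laurent
polynomial rings in any number of variables. The next statement holds for every
$A$. In degree one, together with (i), it gives back the main theorem of
\cite{Ko}.

\begin{cor}\label{cor:main}
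Let $\Delta=\{\m\mid\pi(\m)\neq\pi'(\m)\}$ and $r=\#\Delta$. Then
$\Ext^n_L(\V(\pi),\V(\pi'))=0$ for $n<r$, and
\[
\Ext^r_L(\V(\pi),\V(\pi'))\simeq\bigotimes_{\m\in\Delta}
\Bigl(\Hom_\g\bigl(\g\otimes V(\pi(\m)),V(\pi'(\m))\bigr)
\otimes\Der(A,A/\m)\Bigr).
\]
For this pair of modules $\iota$ is bijective in all degrees $n\leq r+1$.
\end{cor}

At a smooth point of a curve, $H^\bullet_\m$ is given by the theorem of Garland
and Lepowsky \cite{GL}. In higher dimension we do not have closed formulas for
$H^\bullet_\m$ and $Z^\bullet$ in all degrees. We do obtain a closed formula for
$\Ext^2_L$, for every $A$ and every simple $\g$ (Theorem~\ref{thm:ext2}).

Section~\ref{sec:prelim} fixes notation and identifies $\F$ with a category of
rational representations. Parts (i) and (ii) and Corollary~\ref{cor:main} are
proved in Section~\ref{sec:general}. In Section~\ref{sec:smooth} we deduce (iii)
from an Artin--Rees property of modules over a Lie algebra of vector fields.
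Section~\ref{sec:low} contains the formula for $\Ext^2_L$ and the example
in (iv).

\section{Finite-dimensional modules}\label{sec:prelim}

\subsection{Simple modules}

Unadorned tensor products are over $\CC$. We fix a Cartan subalgebra $\h$ of
$\g$ and identify $\g$ with $1\otimes\g\subset L$. Let $V(\lambda)$ be the simple
$\g$-module of highest weight $\lambda\in P^+$, and let $V_\m(\lambda)$ be its
pullback along $L\to(A/\m)\otimes\g=\g$. By \cite{CFK}, the modules
$\V(\pi)=\bigotimes_\m V_\m(\pi(\m))$ form a complete list of the simple objects
of $\F$, without repetitions. We have
$\Ext^\bullet(V,V')\simeq\Ext^\bullet(\CC,V^*\otimes V')$ for $V,V'\in\F$ in both
categories, and $\Ext^\bullet_L(\CC,M)=H^\bullet(L,M)$.

\subsection{Rational modules}

For a finite set $S\subset\Specm A$ put $I_S=\bigcap_{\m\in S}\m$ and
\[
L_{S,k}=(A/I_S^k)\otimes\g=\g^S\ltimes\fu_{S,k},\qquad
\fu_{S,k}=\bigoplus_{\m\in S}(\m/\m^k)\otimes\g .
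\]
The inverse image of $\g^S$ in $L$ is $A_{S,k}\otimes\g$. An ideal of $L$ has the
form $\bigoplus_iJ_i\otimes\g_i$, where the $\g_i$ are the simple ideals of $\g$
and the $J_i$ are ideals of $A$. Hence the action on any object of $\F$ factors
through some $L_{S,k}$.

Let $G$ be the simply connected group of $\g$, let $U_{S,k}$ be the unipotent
group of $\fu_{S,k}$, and put $G_{S,k}=G^S\ltimes U_{S,k}$. The ideal
$\fu_{S,k}=[L_{S,k},\fu_{S,k}]$ acts nilpotently on finite-dimensional modules,
so locally finite $L_{S,k}$-modules are the same as rational $G_{S,k}$-modules.
Thus $\F$ is the category of finite-dimensional rational modules over the affine
group scheme $\GG=\varprojlim G_{S,k}$. Every rational module is the union of its
finite-dimensional submodules, so $\Ext_\F$ can be computed among all rational
modules. The rational cohomology of a unipotent group in characteristic zero is
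the cohomology of its Lie algebra \cite{Ho}. Therefore
\begin{equation}\label{eq:rational}
\Ext^\bullet_\F(\CC,M)=\varinjlim_{S,k}H^\bullet(G_{S,k},M)
=\varinjlim_{S,k}H^\bullet(\fu_{S,k},M)^{\g^S}\qquad(M\in\F).
\end{equation}
For a simple $V\in\F$ put $\II(V)=\varinjlim_{S,k}\Ind_{G^S}^{G_{S,k}}V$. This
module is induced from the linearly reductive subgroup $\prod_\m G$ of $\GG$. By
Frobenius reciprocity it is the injective hull of $V$. Every injective rational
module is a direct sum of modules $\II(V)$.

\section{Higher extensions between simple modules}\label{sec:general}

\subsection{Extensions in the finite-dimensional category}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Apply \eqref{eq:rational} to $M=\V(\pi)^*\otimes\V(\pi')$, with $S$ containing
both supports. The algebra $\fu_{S,k}$ acts trivially on $M$, and $M$ is an outer
tensor product over $\g^S$. By the K\"unneth formula, the limit over $k$ is
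$\bigotimes_{\m\in S}E^\bullet_\m$. Now pass to the limit over $S$.
\end{proof}

Since $H^0_\m=\CC$ and $H^1_\m=((\m/\m^2)\otimes\g)^*$, we have
\begin{equation}\label{eq:E01}
\begin{aligned}
E^0_\m&=\Hom_\g\bigl(V(\pi(\m)),V(\pi'(\m))\bigr),\\
E^1_\m&=\Hom_\g\bigl(\g\otimes V(\pi(\m)),V(\pi'(\m))\bigr)\otimes\Der(A,A/\m).
\end{aligned}
\end{equation}

\subsection{A key lemma}

An inverse system $(Y_k)_{k\geq1}$ is \emph{pro-zero} if for each $k$ there is
$l\geq k$ such that $Y_l\to Y_k$ is zero. This property passes to subquotients
and extensions. For $a\in A$, let $a^{(i)}\in A^{\otimes n}$ be $a$ placed in the
$i$th factor.

\begin{lem}\label{lem:key}
Let $I$ be an ideal of $A$, let $q\geq0$, and let $\mu\in\h^*$ be nonzero. Then
the system of weight spaces $H_q(I^k\otimes\g)_\mu$ is pro-zero.
\end{lem}

\begin{proof}
Fix $k$, and choose $h\in\h$ with $\mu(h)\neq0$. Let $1\leq n\leq q$. For a tuple
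$\beta=(\beta_1,\dots,\beta_n)$ of weights of $\g$ with sum $\mu$, put
\[
p_\beta(a)=\sum_i\beta_i(h)a^{(i)}\in A^{\otimes n}.
\]
If none of the points $y_1,\dots,y_n$ is a zero of $I$, some $a\in I^k$ takes the
value $1$ at all of them. Then $p_\beta(a)(y_1,\dots,y_n)=\mu(h)\neq0$. By the
Nullstellensatz, the ideal generated by $p_\beta(I^k)$ contains a power $\fa^c$
of the ideal $\fa=I^{\otimes n}$. There are finitely many pairs $(n,\beta)$, so
we can choose linearly independent $a_1,\dots,a_s\in I^k$ and $c$ such that
\begin{equation}\label{eq:null}
\fa^c\subset\bigl(p_\beta(a_1),\dots,p_\beta(a_s)\bigr)
\quad\text{for all }(n,\beta).
\end{equation}
Let $\fz$ be the abelian subalgebra spanned by the $a_j\otimes h$. For $l\geq k$
the inclusion of $I^l\otimes\g$ in $I^k\otimes\g$ factors $\h$-equivariantly as
\[
I^l\otimes\g\to\fz\ltimes(I^l\otimes\g)\to I^k\otimes\g,
\]
where the second map is addition. It is therefore enough to show that the system
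$H_q(\fz\ltimes(I^l\otimes\g))_\mu$, indexed by $l$, is pro-zero.

Filter the chain complex by the number $n$ of factors from $I^l\otimes\g$. The
graded pieces are the Koszul complexes of $\fz$ acting on
$\Lambda^n(I^l\otimes\g)_\mu$, and only $1\leq n\leq q$ contributes to $H_q$. The
exterior power is a direct summand of the tensor power. The space
$((I^l\otimes\g)^{\otimes n})_\mu$ is a finite direct sum of copies of $\fa^l$, on
each of which $a_j\otimes h$ acts as multiplication by $p_\beta(a_j)$ for some
$\beta$. So it suffices to consider the Koszul complex $K(l)$ of the sequence
$(p_\beta(a_j))_j$ on $\fa^l$.

By \eqref{eq:null}, the homology of $K(l)$ is killed by $\fa^c$. By the
Artin--Rees lemma, for large $l'$ every cycle of $K(l')=\fa^{l'-l}K(l)$ lies in
$\fa^c$ times the module of cycles of $K(l)$. It is therefore a boundary in
$K(l)$.
\end{proof}

\begin{rem}
For general linear groups in a stable range, the triviality of the conjugation
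action on the homology of a system of congruence subgroups is known from the
study of excision in $K$-theory; see \cite{Iw} and the works of Suslin and of
Geisser and Hesselholt cited there. Lemma~\ref{lem:key} is an analogue for Lie
algebras, with no restriction on the rank or the degree.
\end{rem}

\subsection{The spectral sequence}

For a rational $\GG$-module $N$ put
\[
\HH^\bullet(N)=\varinjlim H^\bullet(L,N'),
\]
where $N'$ runs over the finite-dimensional submodules of $N$. This is the
cohomology of the complex $C^\bullet(L)\otimes N$ of Chevalley--Eilenberg
cochains of finite rank. The complex is exact in $N$ and commutes with direct
sums and filtered direct limits.

\begin{prop}\label{prop:inj}
We have $\HH^\bullet(\II(V))=0$ for every nontrivial simple $V\in\F$. Moreover
$\HH^\bullet(\II(\CC))\simeq Z^\bullet$, and the inclusion $\CC\subset\II(\CC)$
induces the restriction map $H^\bullet(L)\to Z^\bullet$.
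\end{prop}

\begin{proof}
Let $V$ be simple with support in $S$. Write $\Ind=\Ind_{G^S}^{G_{S,k}}$ and
$Y^q_k=H^q(I_S^k\otimes\g)$. The algebra $L_{S,k}$ has a basis of elements
$a\otimes x$ with $x$ nilpotent, and each of these acts on $Y^q_k$ as a nilpotent
operator. By the Poincar\'e--Birkhoff--Witt theorem $Y^q_k$ is locally finite,
hence rational.

Restriction and evaluation at the identity give a map
\begin{equation}\label{eq:shapiro}
\HH^\bullet(\Ind V)\to H^\bullet(A_{S,k}\otimes\g,V).
\end{equation}
On the Hochschild--Serre spectral sequences for the ideal $I_S^k\otimes\g$ it
induces
\begin{equation}\label{eq:HS}
H^p(L_{S,k},Y^q_k\otimes\Ind V)\to H^p(\g^S,Y^q_k\otimes V).
\end{equation}
The module $Y^q_k\otimes\Ind V\simeq\Ind(Y^q_k\otimes V)$ is injective over
$U_{S,k}$, and evaluation identifies its $U_{S,k}$-invariants with
$Y^q_k\otimes V$. So \eqref{eq:HS} and \eqref{eq:shapiro} are bijective. Passing
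to the limit, we get
\[
\HH^\bullet(\II(V))\simeq\varinjlim_{S,k}H^\bullet(A_{S,k}\otimes\g,V).
\]
This proves the assertions for $V=\CC$.

By Lemma~\ref{lem:key}, the only weight of the diagonal subalgebra $\h$ on the
locally finite $\g^S$-module $\varinjlim_kY^q_k$ is zero. A nontrivial simple
$\g^S$-module has a nonzero diagonal weight, so this module is trivial. If $V$ is
nontrivial, then $H^\bullet(\g^S,V)=0$. Hence the right side of \eqref{eq:HS}
vanishes in the limit over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Let $N$ be an injective rational module. A vector $v\in N^\GG$ extends to a map
$\tilde v\colon\II(\CC)\to N$. The difference of two extensions factors through
$\II(\CC)/\CC$, and hence through the injective hull of this quotient. Since $L$
is perfect, $\Ext^1_\F(\CC,\CC)=0$, so this hull is a sum of modules $\II(V)$ with
$V$ nontrivial. By Proposition~\ref{prop:inj} we obtain a well-defined natural
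map
\begin{equation}\label{eq:natural}
N^\GG\otimes Z^\bullet\to\HH^\bullet(N),\qquad v\otimes z\mapsto\tilde v_*(z).
\end{equation}
It is bijective for each $\II(V)$, and therefore for every injective $N$.

Now let $N^\bullet$ be an injective resolution of $M=V^*\otimes V'$. The double
complex $C^q(L)\otimes N^p$ has total cohomology $H^\bullet(L,M)$. By
\eqref{eq:natural}, its filtration by $p$ has
$E_1^{p,q}=(N^p)^\GG\otimes Z^q$, with differential induced by that of
$N^\bullet$. This is the required spectral sequence. Clearly $Z^0=\CC$. Since
$\Ext^1_L=\Ext^1_\F$ on $\F$, we have $Z^1=H^1(\GG,\II(\CC))=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By (i) and \eqref{eq:E01}, the group $\Ext^p_\F(\V(\pi),\V(\pi'))$ vanishes for
$p<r$ and equals $\bigotimes_{\m\in\Delta}E^1_\m$ for $p=r$. Thus $E_2^{p,q}=0$ if
$p<r$ or $q=1$. In total degree $n\leq r+1$ only $E_2^{n,0}$ can be nonzero, and
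every differential into it vanishes.
\end{proof}

\section{The smooth case}\label{sec:smooth}

We need to show that a cycle of $A_{S,l}\otimes\g$ which bounds in $L$ already
bounds in $A_{S,k}\otimes\g$, provided that $l$ is large compared with $k$. The
differential is not linear over functions, so the usual Artin--Rees lemma does
not apply. It does commute with vector fields, and we shall use these instead.

Until Section~\ref{sec:proof}, $X=\Spec A$ is smooth and connected of dimension
$d\geq1$, the finite set $S$ is nonempty, and $I=I_S$. Put $\Theta=\Der(A,A)$ and
\[
\fv=\{\xi\in\Theta\mid\xi(I)\subset I,\text{ and $\xi$ acts on $I/I^2$ by a
scalar $\varepsilon(\xi)$}\}.
\]
Then $\varepsilon$ is a character of the Lie algebra $\fv$, with kernel
$I^2\Theta$. By the Chinese remainder theorem we can prescribe freely both
$\varepsilon(\xi)$ and finite jets of $\xi$ at finitely many points outside $S$.
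In this section a module is a $\fv$-module unless a ring is named, and $M(s)$
denotes $M$ twisted by the character $s\varepsilon$.

\subsection{Modules of tensor fields}

For a partition $\nu$ with at most $d$ rows, let $\bar T_\nu$ be the value of the
Schur functor of $\nu$ on the projective $A$-module $\Omega^1_A$. Vector fields
act on it by the Lie derivatives $\mathcal{L}_\xi$. Put $T_\nu=\bar T_\nu$ for
$\nu\neq\varnothing$, and $T_\varnothing=I\subset\bar T_\varnothing=A$. A
\emph{tensor module of length $n\geq0$} is a product
$T=T_{\nu_1}\otimes\cdots\otimes T_{\nu_n}$.

We use linear topologies defined by descending chains of submodules $M[k]$.
Submodules and quotients get the induced topologies, and
$(M\otimes M')[k]=M[k]\otimes M'[k]$. Tensoring is compatible with induced
topologies. We put $T_\nu[k]=I^kT_\nu$, and give the empty product $\CC$ the
indiscrete topology. An element $\xi\in\fv$ acts on
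$I^c\bar T_\nu/I^{c+1}\bar T_\nu$ by the scalar $(c+|\nu|)\varepsilon(\xi)$. Hence
\begin{equation}\label{eq:weights}
T_\nu/T_\nu[k]\text{ has a finite filtration with factors }\CC(s),\ s\geq1 .
\end{equation}

In $A^{\otimes n}$ let $I_i$ be the ideal generated by the $i$th copy of $I$, and
let $J_{ij}$ be the ideal of the diagonal $y_i=y_j$. Put
\[
\fd=\prod_iI_i\prod_{i<j}J_{ij}.
\]
This ideal is stable under $\fv$ and under the symmetric group $\Sn$. The
complement $X^n_\circ$ of its zero set consists of the tuples of distinct points
outside $S$.

\begin{lem}\label{lem:boundary}
Let $T$ be a tensor module of length $n\geq1$, and let $a\geq1$. Then $T/\fd^aT$
is a topological subquotient of a finite direct sum $Q$ of quotients of $T$,
where $Q$ has a finite filtration with factors of two kinds:
\begin{enumerate}
\item modules $T'(s)$ with the discrete topology, where $s\geq1$ and $T'$ is a
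tensor module of length $n-1$;
\item submodules of finite direct sums of tensor modules of length $n-1$, with
the induced topology.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar T=\bigotimes_i\bar T_{\nu_i}$ and
\[
Q=\bigoplus_iT/I_i^bT\ \oplus\ \bigoplus_{i<j}T/(T\cap J_{ij}^b\bar T).
\]
By repeated use of the Artin--Rees lemma, the kernel of $T\to Q$ lies in
$\fd^aT$ for large $b$. The same lemma shows that all induced topologies below
are the $I_1\cdots I_n$-adic ones. The summands $T/I_i^bT$ have filtrations with
factors of kind (i), by \eqref{eq:weights}. Filter the other summands by the
submodules $T\cap J_{ij}^c\bar T$. The $c$th factor embeds in
\[
\bigl(\Sym^c_A\Omega^1_A\otimes_A\bar T_{\nu_i}\otimes_A\bar T_{\nu_j}\bigr)
\otimes\bigotimes_{h\neq i,j}T_{\nu_h}.
\]
The module in parentheses is a direct sum of modules $T_\nu$, unless $c=0$ and
$\nu_i=\nu_j=\varnothing$. In that case it is $A$, and the image lies in
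$I\otimes\bigotimes_{h\neq i,j}T_{\nu_h}$.
\end{proof}

\begin{dfn}
If $\nu$ has at least two columns, put $B_\nu=T_\nu$ and let
$\rho\colon T_\nu\to B_\nu$ be the identity. If $\nu=(1^p)$ with $0\leq p<d$, put
$B_\nu=\mathrm{d}T_\nu\subset\Omega_A^{p+1}$ and let $\rho$ be the exterior
derivative $\mathrm{d}$. We give $B_\nu$ the quotient topology. A \emph{basic
module of length $n\geq0$} is a tensor product of $n$ modules $B_\nu$.
\end{dfn}

\begin{lem}\label{lem:deRham}
A tensor module of length $n$ has a finite filtration whose factors, with their
induced topologies, are basic modules of length at most $n$.
\end{lem}

\begin{proof}
It suffices to treat the terms $T^p=T_{(1^p)}$ of the complex
$I\to\Omega^1_A\to\cdots\to\Omega^d_A$. The first map is injective. The
cohomology is finite-dimensional, since the de Rham cohomology of a smooth affine
variety is so \cite{Gr}. By Cartan's formula $\fv$ acts trivially on it.

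By the Poincar\'e lemma in formal coordinates at the points of $S$, any
$\alpha\in T^p$ with $\mathrm{d}\alpha\in T^{p+1}[k]$ belongs to
$\mathrm{d}T^{p-1}+T^p[k]$, where $T^{-1}=0$. Also
$\mathrm{d}(T^p[k+1])\subset T^{p+1}[k]$. Hence the subspace and quotient
topologies on $\mathrm{d}T^p$ agree, and the cohomology is indiscrete. The
filtration by exact and closed forms therefore has a refinement of the required
kind.
\end{proof}

\subsection{Submodules of basic modules}

Let $B=B_{\nu_1}\otimes\cdots\otimes B_{\nu_n}$ be basic, and let
$\rho\colon T\to B$ be the surjection from the corresponding tensor module. The
stabilizer $\Gamma\subset\Sn$ of $(\nu_1,\dots,\nu_n)$ acts on $T$ and $B$ by
permuting the factors. This action commutes with $\fv$ and $\rho$ and preserves
the topologies. So $B$ is a finite topological direct sum of modules $eB$, where
$e\in\CC[\Gamma]$ is a primitive idempotent.

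\begin{prop}\label{prop:basic}
Let $W$ be a nonzero submodule of $B$.
\begin{enumerate}
\item If $n\geq1$ and $W\subset eB$ for a primitive idempotent $e$, then
$W\supset e\rho(\fd^aT)$ for some $a$.
\item There is no injective homomorphism $W\to B'(s)$ with $B'$ basic and
$s\neq0$.
\end{enumerate}
\end{prop}

\begin{rem}
For symmetric powers of modules of densities in dimension one, a statement like
(i) is proved by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. The spaces of
operators below are a version, for several points, of the $A$-cover of Billig and
Futorny \cite{BF}. The special role of differential forms in Step~3 goes back to
Rudakov \cite{Ru}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
In Steps 1--4 we assume $n\geq1$. Put $R=(A^{\otimes n})^{\Sn}$. A
\emph{configuration} is a point $c$ of $X^n_\circ/\Sn\subset\Spec R$. The fiber of
an $R$-module $M$ at $c$ is denoted by $M(c)$. If $\fv$ acts on $M$ and satisfies
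the Leibniz rule, then the vector fields vanishing at the points of $c$ act on
$M(c)$. Given finitely many submodules of a finitely generated $R$-module $M$,
generic freeness shows that for general $c$ their fibers embed in $M(c)$,
compatibly with intersections.

\medskip\noindent\textbf{(Step 1)} We introduce a module of operators.
If $\nu$ has at least two columns, let $D_\nu$ be the space of differential
operators $A\to B_\nu$ of order at most one. Otherwise let $D_\nu$ be the space of
operators $f\mapsto\mathrm{d}(ft)$ with $t\in T_\nu$. Let $A$ and $\fv$ act by
\[
(a\delta)(f)=\delta(af),\qquad
(\xi\delta)(f)=\mathcal{L}_\xi\delta(f)-\delta(\xi f).
\]
Sending $t$ to the operator $f\mapsto\rho(ft)$ gives an embedding
$T_\nu\subset D_\nu$ compatible with both actions. For $\nu=(1^p)$ it is injective
because $p<d$, and then $T_\nu=D_\nu$.

The product $D=\bigotimes_iD_{\nu_i}$ is a finitely generated torsion-free
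$A^{\otimes n}$-module containing $T$. Its elements are differential operators
$A^{\otimes n}\to B$. Such an operator is determined by its restriction to $R$,
since $X^n\to\Spec R$ is \'etale on $X^n_\circ$.

\medskip\noindent\textbf{(Step 2)} We construct nonzero $\delta\in D$ with
$\delta(R)\subset W$. Let $\mathcal{K}$ be the space of symmetric elements of
$\fd^{n+1}\Theta^{\otimes n}\subset(I^2\Theta)^{\otimes n}$. It is stable under $R$
and $\fv$. For $K=\sum\xi_1\otimes\cdots\otimes\xi_n\in(I^2\Theta)^{\otimes n}$ put
\[
u_K=\sum\xi_1\cdots\xi_n\in U(I^2\Theta),\qquad
\mathcal{L}_K=\sum\mathcal{L}_{\xi_1}\otimes\cdots\otimes\mathcal{L}_{\xi_n}.
\]
The action of $u_K$ on a basic module of length $n'$ is a sum over the ways of
distributing $\xi_1,\dots,\xi_n$ among the $n'$ factors. A term in which $\xi_i$
and $\xi_j$ act on the same factor involves only derivatives of $K$ of order at
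most $n$ along $y_i=y_j$. It vanishes if $K\in\mathcal{K}$. Hence, for
$K\in\mathcal{K}$, the element $u_K$ kills basic modules of length less than $n$
and acts on $B$ as $n!\,\mathcal{L}_K$.

For $K\in\mathcal{K}$ and $w\in W$ define
$\delta_{K,w}(f)=\mathcal{L}_{fK}w$. This operator belongs to $D$; for the factors
consisting of exact forms, use
$\mathcal{L}_{f\xi}\alpha=\mathrm{d}(f\,i_\xi\alpha)$. For $f\in R$ we have
$n!\,\delta_{K,w}(f)=u_{fK}w\in W$. Let $D_W$ be the span of all $\delta_{K,w}$.
It is a $\fv$-stable $R$-submodule of $D$, since
\[
f\delta_{K,w}=\delta_{fK,w},\qquad
\xi\delta_{K,w}=\delta_{\xi K,w}+\delta_{K,\xi w}.
\]

Each $B_{\nu_i}$ consists of covariant tensor fields of some degree $m_i\geq1$.
Given $w\neq0$, choose $y\in X^n_\circ$ with $w(y)\neq0$. Choose $\xi$ vanishing at
each $y_i$ with linear part the identity, and $f\in R\cap\fd^{n+1}$ with
$f(y)=1$. For $K=f\xi^{\otimes n}$ we get
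$(\mathcal{L}_Kw)(y)=m_1\cdots m_nw(y)\neq0$. Thus $u_Kw\neq0$ and $D_W\neq0$.

\medskip\noindent\textbf{(Step 3)} We show that $D_W\cap T\neq0$.
Let $\nu$ have at least two columns, and let $z_1,\dots,z_d$ be local coordinates
centered at a point $x\notin S$. An element of the fiber $D_\nu(x)$ is uniquely
represented by
\[
\delta(f)=ft_0+\sum_j\partial_j(ft_j),
\]
where the $t_j$ are tensors with constant coefficients. Let $e_{ab}$ be the action
of $z_a\partial_b$ on the simple $\mathfrak{gl}_d$-module $T_\nu(x)$. A vector
field $\xi$ sends the operator $f\mapsto\partial_j(ft)$ to
\[
f\mapsto\mathcal{L}_{[\xi,\partial_j]}(ft)+\partial_j(f\mathcal{L}_\xi t).
\]
For constant $t$ we also have
$\mathcal{L}_{z_a\partial_b}(ft)=\partial_b(fz_at)+f(e_{ab}-\delta_{ab})t$, where
$\delta_{ab}$ is the Kronecker symbol. It follows that vector fields vanishing to
order three at $x$ kill $D_\nu(x)$. Those vanishing to order two kill $T_\nu(x)$
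and map $D_\nu(x)$ into $T_\nu(x)$, and
\[
(z_a^2\partial_b)\,\delta=-2(e_{ab}-\delta_{ab})t_a .
\]
If all these vanish, then $e_{ab}t_a=0$ for $b\neq a$, and $e_{aa}t_a=t_a$. On the
common kernel of the $e_{ab}$ with $b\neq a$, the operator $e_{aa}$ acts by the
length of the first row of $\nu$, which is at least two. So $t_a=0$ for $a\geq1$.
Thus the common kernel in $D_\nu(x)$ of the vector fields vanishing to order two
is $T_\nu(x)$. This also holds for $\nu=(1^p)$, where $D_\nu=T_\nu$.

The fiber $D(c)$ is the direct sum of the spaces $\bigotimes_iD_{\nu_i}(y_i)$ over
the orderings $y$ of $c$. Jets at different points can be chosen independently.
Hence the elements of $\fv$ vanishing to order two on $c$ act on $D(c)$ by
commuting nilpotent operators with common kernel $T(c)$. For general $c$ the
nonzero stable subspace $D_W(c)$ must meet $T(c)$. So $N=D_W\cap T$ is nonzero.

\medskip\noindent\textbf{(Step 4)} We prove (i).
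Evaluation at $f=1$ gives $\rho(N)\subset W$. For $\delta\in D_W$ the operators
$\delta$ and $e\delta$ agree on $R$, so $N\subset eT$. It suffices to show that
$e\fd^aT\subset N$ for some $a$.

Let $F$ and $F_0$ be the fraction fields of $A^{\otimes n}$ and $R$, and let the
subscript $0$ on a module denote $F_0\otimes_R-$. For $\tau\in\Sn$ let
$\tau\colon T\to T^\tau$ be the permutation of factors. By Galois theory the map
\[
F\otimes_{F_0}T_0\to\bigoplus_{\tau\in\Sn}T^\tau_0,\qquad
f\otimes t\mapsto(f\,\tau(t))_\tau,
\]
is bijective. It commutes with $F$ and $\fv$. The vector fields vanishing at the
entries of a point $y\in X^n_\circ$ act on the fiber of $T^\tau$ at $y$ through a
simple module over $\mathfrak{gl}_d^{\oplus n}$. Two of these simple modules are
isomorphic exactly when the cosets $\tau\Gamma$ agree. By taking $y$ general, we
see that the $T^\tau_0$ are simple under the joint action of $F$ and $\fv$, and are
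not isomorphic for different cosets. We also see that an endomorphism of
$T^\tau_0$ is multiplication by a rational function. This function is killed by
$\fv$, so it is constant.

Consequently the submodule $F\otimes_{F_0}N_0$ is defined by linear equations with
constant coefficients, each involving the components in a single coset. Thus
$N_0$ is the common kernel in $T_0$ of a subset of $\CC[\Gamma]$. So $N_0=e'T_0$
for a nonzero idempotent $e'$. The algebra $\CC[\Gamma]$ acts faithfully on $T_0$,
and $N_0\subset eT_0$. Hence $ee'=e'$. As $e$ is primitive, $N_0=eT_0$.

The annihilator $\mathfrak{b}\subset R$ of $eT/N$ is therefore nonzero, and it is
$\fv$-stable. The ideal $\mathfrak{b}A^{\otimes n}$ has no zero on $X^n_\circ$.
Indeed, $\fv$ spans each tangent space there, so at a zero we could differentiate
an element of least order of vanishing and lower that order. Hence
$\fd^a\subset\mathfrak{b}A^{\otimes n}$ for some $a$, and
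$e\fd^aT\subset\mathfrak{b}\,eT\subset N$.

\medskip\noindent\textbf{(Step 5)} We prove (ii).
Suppose that $\varphi\colon W\to B'(s)$ is injective, with image $W'\subset B'$. It
commutes with $U(I^2\Theta)$ for the untwisted actions. By Step~2, the modules $B$
and $B'$ have the same length $n$. If $n=0$, then $s=0$. If $n\geq1$, composition
with $\varphi$, applied to operators restricted to $R$, gives an $R$-linear
isomorphism
\[
\Phi\colon D_W\to D_{W'},\qquad\delta_{K,w}\mapsto\delta_{K,\varphi(w)} .
\]
It satisfies $\Phi(\xi\delta)=(\xi+s\varepsilon(\xi))\Phi(\delta)$. Take a general
$c$, and take $\xi\in\fv$ with $\varepsilon(\xi)=1$ which vanishes to order three
on $c$. By Step~3 it kills the nonzero fibers $D_W(c)$ and $D_{W'}(c)$. Again
$s=0$.
\end{proof}

\subsection{An Artin--Rees property}

\begin{dfn}
A module is \emph{positive} if it has a finite filtration whose factors are
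subquotients of modules $T(s)$, where $T$ is a tensor module and $s\geq1$ is an
integer. No topology is involved here. A module $M$ with a topology is
\emph{good} if it satisfies the following conditions.
\begin{itemize}
\item[(a)] Each $M/M[k]$ is positive.
\item[(b)] If $W'\subset W\subset M$ are submodules and $W/W'$ is positive, then
$W\cap M[l]\subset W'$ for some $l$.
\end{itemize}
\end{dfn}

Positive modules are closed under subquotients and extensions. Condition (a)
passes to subquotients and finite direct sums. It holds for a tensor module $T$
by \eqref{eq:weights}, since $T/T[k]$ embeds in $\bigoplus_iT/I_i^kT$.

\begin{lem}\label{lem:good}
Submodules and quotients of good modules are good. If $M$ satisfies {\rm(a)}, and
a submodule $M'$ and the quotient $M/M'$ are good, then $M$ is good.
\end{lem}

\begin{proof}
The first assertion is immediate; for a quotient, take inverse images. For the
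second, let $W/W'$ be positive, and denote images in $M/M'$ by bars. Since $M'$ is
good, $W\cap M'\cap M[k]\subset W'$ for some $k$. The module $W/(W'\cap M[k])$
embeds in $W/W'\oplus M/M[k]$, so it is positive. Since $M/M'$ is good, there is
$l\geq k$ with $\overline{W}\cap\overline{M[l]}\subset\overline{W'\cap M[k]}$. Any
$w\in W\cap M[l]$ is then a sum $w'+m$ with $w'\in W'\cap M[k]$ and $m\in M'$. Here
$m\in W\cap M'\cap M[k]\subset W'$.
\end{proof}

\begin{lem}\label{lem:nonpos}
No nonzero submodule $W$ of a basic module is positive.
\end{lem}

\begin{proof}
If $W$ is a subquotient of a module with a finite filtration, then some nonzero
submodule of $W$ is a subquotient of one of the factors. We refer to this as
shrinking $W$.

Suppose that $W$ is positive. After shrinking, it is a subquotient of some
$T'(s)$ with $s\geq1$. Choose the nonzero submodule, $T'$ and $s$ so that the
length $n$ of $T'$ is minimal. A basic module is a quotient of a tensor module of
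the same length. By Lemma~\ref{lem:deRham} and further shrinking, we may thus
assume $W\simeq(W_1/W_2)(s)$, where $W_2\subset W_1\subset eB$, the module $B$ is
basic of length $n$, and $e$ is primitive. Proposition~\ref{prop:basic} (ii) shows
that $W_2\neq0$, and hence $n\geq1$. By Proposition~\ref{prop:basic} (i), $W$ is a
subquotient of $(T/\fd^aT)(s)$. Now Lemma~\ref{lem:boundary} and one more
shrinking contradict the minimality of $n$.
\end{proof}

\begin{thm}\label{thm:AR}
Every tensor module is good.
\end{thm}

\begin{proof}
We use induction on the length $n$. For $n=0$ the claim holds because $\CC$ is not
positive, by Lemma~\ref{lem:nonpos}. Let $n\geq1$. Basic modules of smaller length
are good, being quotients of good modules. By Lemmas~\ref{lem:deRham}
and~\ref{lem:good}, it suffices to verify (b) for $eB$, where $B$ is basic of
length $n$ and $e$ is primitive.

Let $W'\subset W\subset eB$ with $W/W'$ positive. If $W'=0$, then $W=0$ by
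Lemma~\ref{lem:nonpos}. Otherwise $W'\supset e\rho(\fd^aT)$ by
Proposition~\ref{prop:basic} (i), and it is enough to verify (b) in
$eB/e\rho(\fd^aT)$. This is a topological quotient of $T/\fd^aT$. The latter is
good by Lemmas~\ref{lem:boundary} and~\ref{lem:good} and the induction hypothesis,
since discrete positive modules are good.
\end{proof}

\subsection{Proof of the factorization}\label{sec:proof}

Now let $A$ be any smooth algebra. For a subalgebra $A'$ write
$C_q(A')=\Lambda^q(A'\otimes\g)$, and let $\partial$ be the Chevalley--Eilenberg
boundary map.

\begin{prop}\label{prop:strict}
Given $S$, $k$ and $q$, there is $l\geq k$ such that
\[
C_q(A_{S,l})\cap\partial C_{q+1}(A)\subset\partial C_{q+1}(A_{S,k}).
\]
\end{prop}

\begin{proof}
The assertion says that the kernel of $H_q(A_{S,l}\otimes\g)\to H_q(L)$ maps to
zero in $H_q(A_{S,k}\otimes\g)$. By the K\"unneth formula we may assume that $X$ is
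connected. If $X$ is a point or $S$ is empty, then $A_{S,k}=A$. So we may use the
setting above.

Put $A[k]=A_{S,k}$. Then $I\cap A[k]=I^k$ and $I+A[k]=A$. Thus $A$ is a topological
extension of an indiscrete finite-dimensional trivial module by $T_\varnothing$,
and $A/A[k]\simeq I/I^k$. It follows that $A^{\otimes n}$ satisfies (a) and has a
finite filtration by tensor modules. It is good by Theorem~\ref{thm:AR} and
Lemma~\ref{lem:good}. Hence so is $C_n(A)$, with the topology defined by the
$C_n(A_{S,k})$, because it is a direct summand of
$A^{\otimes n}\otimes\g^{\otimes n}$.

The map $\partial$ commutes with $\fv$. Put $W=\partial C_{q+1}(A)$ and
$W'=\partial C_{q+1}(A_{S,k})$. Then $W/W'$ is a quotient of
$C_{q+1}(A)/C_{q+1}(A_{S,k})$, so it is positive. Condition (b) for $C_q(A)$ is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Represent a class of $Z^q$ by a linear form on $C_q(A_{S,k})$ which vanishes on
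$\partial C_{q+1}(A_{S,k})$. By Proposition~\ref{prop:strict}, its restriction to
some $C_q(A_{S,l})$ extends to a linear form on $C_q(A)$ which vanishes on
$\partial C_{q+1}(A)$. This proves that $H^q(L)\to Z^q$ is surjective.

Lift $\sigma$ to a graded linear map $\tilde\sigma$ from $Z^\bullet$ to the cocycles
of $C^\bullet(L)$. Let $N^\bullet$ be an injective resolution of $V^*\otimes V'$.
We get a map of double complexes
\[
Z^q\otimes(N^p)^\GG\to C^q(L)\otimes N^p,\qquad
z\otimes v\mapsto\tilde\sigma(z)\otimes v,
\]
where $Z^\bullet$ has zero differential. For each fixed $p$ it induces the
isomorphism \eqref{eq:natural}, by the last assertion of
Proposition~\ref{prop:inj}. So it induces an isomorphism on total cohomology. Up
to the usual signs, this is the cup product map of the theorem.
\end{proof}

\section{Extensions of degree two and three}\label{sec:low}

In this section $A$ is again arbitrary, and $\kappa$ is the Killing form of $\g$.

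\subsection{The second extension groups}

Assume that $\g$ is simple. Write the completion of $A$ at $\m$ as
$\CC[[z_1,\dots,z_d]]/\fa$ with $\fa\subset(z)^2$, and put
\[
\mathfrak{t}_\m=(\m/\m^2)^*,\qquad\mathfrak{r}_\m=(\fa/(z)\fa)^* .
\]
If $\g$ has rank at least two, put $\mathfrak{s}_\m=\Lambda^2\mathfrak{t}_\m$. If
$\g=\mathfrak{sl}_2$, let $\mathfrak{s}_\m$ be the space of alternating bilinear
forms $\alpha$ on $\m$ with $\alpha(ab,c)=\alpha(bc,a)$. Define
\[
\bar H^2_\m=(\g\otimes\mathfrak{r}_\m)\oplus
\bigl((\Lambda^2\g/\g)\otimes\Sym^2\mathfrak{t}_\m\bigr)\oplus
\bigl((\Sym^2\g/\CC)\otimes\mathfrak{s}_\m\bigr).
\]

\begin{thm}\label{thm:ext2}
Let $\Delta=\{\m\mid\pi(\m)\neq\pi'(\m)\}$. If $\pi\neq\pi'$, then
$\Ext^2_L(\V(\pi),\V(\pi'))$ is isomorphic to
\[
\bigoplus_{\{\m\}\supset\Delta}
\Hom_\g\bigl(V(\pi(\m)),\bar H^2_\m\otimes V(\pi'(\m))\bigr)
\ \oplus\bigoplus_{\{\m,\m'\}\supset\Delta}E^1_\m\otimes E^1_{\m'} .
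\]
The sums run over the subsets of $\Specm A$ with one and two elements,
respectively, which contain $\Delta$. If $\pi=\pi'$, the same formula holds with
the additional summand $(\Omega^1_A/\mathrm{d}A)^*$.
\end{thm}

The local calculation is close to the description of $2$-cocycles over algebras
without unit by Zusmanovich \cite{Zu}.

\begin{lem}\label{lem:H2}
The $\g$-module $H^2_\m$ is the direct sum of $\bar H^2_\m$ and a trivial module.
\end{lem}

\begin{proof}
We first find the triples of bilinear forms on $\g$ with
\begin{equation}\label{eq:triple}
\varphi_1([x,y],z)+\varphi_2([y,z],x)+\varphi_3([z,x],y)=0 .
\end{equation}
Decompose the space of bilinear forms as $\CC\kappa\oplus\g^*\oplus Y$. Here
$\ell\in\g^*$ stands for $\ell([\,\cdot\,,\cdot\,])$, and
$Y\simeq\Lambda^2\g/\g\oplus\Sym^2\g/\CC$. The solutions form a $\g$-module. Those
with entries in $\CC\kappa$ are the triples with sum zero. Those with entries in
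$\g^*$ are the triples with equal entries, since the Jacobi identity is the only
linear relation among $[[x,y],z]$, $[[y,z],x]$ and $[[z,x],y]$.

For rank at least two, Leger and Luks \cite{LL} proved that if linear
endomorphisms of $\g$ satisfy $[fx,y]+[x,f'y]=f''[x,y]$, then
$f\in\ad\g+\CC\,\mathrm{id}$. Write $\varphi_i(x,y)=\kappa(x,f_iy)$. Then
\eqref{eq:triple} is such an identity with $f=f_2$ and $f'=f_3$. By cyclic
symmetry, no $\varphi_i$ has a component in $Y$.

For $\mathfrak{sl}_2$, the module $Y$ is simple of dimension five. A triple with
equal entries in $Y$ is a solution, because the left side of \eqref{eq:triple} is
then alternating and $\Lambda^3\g$ is trivial. The solutions with entries in $Y$
form a proper submodule of $Y^3$ stable under permutations, so there are no
others.

A $2$-cochain on $(\m/\m^k)\otimes\g$ is a family of bilinear forms $\omega_{a,b}$
on $\g$. It is a cocycle exactly when each triple
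$(\omega_{ab,c},\omega_{bc,a},\omega_{ca,b})$ satisfies \eqref{eq:triple}. We treat
its three components separately. The component in $\CC\kappa$ gives a trivial
module.

The component in $\g^*$ contains all coboundaries. Its multiplicity space in
cohomology consists of the symmetric forms with $\alpha(ab,c)=\alpha(a,bc)$, modulo
linear functions of the product. This space classifies commutative square-zero
extensions of $A/\m^k$ by $\CC$. It is dual to the space of minimal relations of
$A/\m^k$, and its limit over $k$ is $\mathfrak{r}_\m$.

For rank at least two, the only condition on the component in $Y$ is that it
factor through $\m/\m^2$. For $\mathfrak{sl}_2$, the condition is the one defining
$\mathfrak{s}_\m$. A form in $\mathfrak{s}_\m$ satisfies
$\alpha(ab,cc')=\alpha(abc,c')=\alpha(cc',ab)$, so it factors through $\m/\m^3$.
This gives the remaining summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext2}]
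The module $\V(\pi)^*\otimes\V(\pi')$ is semisimple. It contains $\CC$ once if
$\pi=\pi'$, and not at all otherwise. Let $M$ be the sum of its nontrivial simple
summands. Corollary~\ref{cor:main} gives $H^2(L,M)=\Ext^2_\F(\CC,M)$. By
Theorem~\ref{thm:main} (i) and Lemma~\ref{lem:H2} this is the displayed sum, since
for $\pi=\pi'$ the trivial parts of the $H^2_\m$ account exactly for
$\Ext^2_\F(\CC,\CC)$. Finally, $H^2(L)\simeq(\Omega^1_A/\mathrm{d}A)^*$ by Kassel's
theorem \cite{Ka}.
\end{proof}

\subsection{A singular example}

The example uses the familiar fact that a function need not lie in its own
Jacobian ideal. It also uses the relation between invariant forms and
$3$-cocycles, studied for current algebras in \cite{NW}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (iv)]
Put $f=u^5+v^5+u^2v^2$ and
\[
A_0=\CC[u,v]\big/\bigl((\partial_uf,\partial_vf)+(u,v)^6\bigr),\qquad A=A_0[t].
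\]
Then $\mathrm{d}f=0$ in $\Omega^1_{A_0}$. Define a linear form $\varphi$ on
$\CC[u,v]$ by $\varphi(u^2v^2)=5$, $\varphi(u^5)=\varphi(v^5)=-2$, and $\varphi=0$ on
the other monomials. It kills every monomial multiple of $5u^4+2uv^2$ and of
$5v^4+2u^2v$, so it descends to $A_0$. We have $\varphi(1)=0$ and $\varphi(f)=1$. On
$L_0=A_0\otimes\g$ consider the invariant form and the $3$-cocycle
\[
\langle a\otimes x,b\otimes y\rangle=\varphi(ab)\kappa(x,y),\qquad
\gamma(w_1,w_2,w_3)=\langle[w_1,w_2],w_3\rangle .
\]

We claim that $\gamma$ is not a coboundary. Otherwise, restrict to a simple ideal
of $\g$ and take the invariant part of a primitive of $\gamma$. This gives an
alternating form $\beta$ on $A_0$ with
\[
\beta(ab,c)+\beta(bc,a)+\beta(ca,b)=\varphi(abc).
\]
In particular $\beta(a,1)=\varphi(a)$. The form $\psi(a,b)=\beta(a,b)-\varphi(ab)$
satisfies $\psi(a,bc)=\psi(ab,c)+\psi(ac,b)$. So $a\,\mathrm{d}b\mapsto\psi(a,b)$ is a
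well-defined linear form on $\Omega^1_{A_0}$. Its value on $\mathrm{d}f=0$ is
$-2\varphi(f)\neq0$, a contradiction.

Let $\mathfrak{n}$ be the maximal ideal of $A_0$. The Hochschild--Serre
decomposition gives $H^3(L_0)=H^3(\g)\oplus H^3(\mathfrak{n}\otimes\g)^\g$. Since
$\gamma$ vanishes on $\g$, its class lies in the second summand. By
\eqref{eq:rational} it comes from a nonzero extension class of finite-dimensional
$L_0$-modules. Let $\gamma_0,\gamma_1\in\Ext^3_\F(\CC,\CC)$ be its pullbacks under the
evaluations $L\to L_0$ at $t=0$ and $t=1$. They are nonzero, because the
evaluations have a section. They lie in different summands of
$\Ext^3_\F(\CC,\CC)$ in Theorem~\ref{thm:main} (i), namely those of the points
$(\mathfrak{n},t)$ and $(\mathfrak{n},t-1)$. Thus $\gamma_0\neq\gamma_1$.

On the other hand, define a $2$-cochain on $L=L_0[t]$ by
\[
\omega(w_1,w_2)=\int_0^1\bigl(\langle w_1,w_2'\rangle-\langle w_1',w_2\rangle\bigr)\,dt .
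\]
The cyclic sum of $\omega([w_1,w_2],w_3)$ equals
$-\int_0^1\frac{d}{dt}\gamma(w_1,w_2,w_3)\,dt$. Hence
$\iota(\gamma_0)=\iota(\gamma_1)$.
\end{proof}

\end{document}
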